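\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\SH}{\mathcal{SH}_k}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathbf W}
\newcommand{\HH}{\mathcal H^{n-k}_\infty}
\newcommand{\ol}{\overline}
\newcommand{\mx}{{\max}_\eps}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{The $k$-curvature equation with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Dirichlet problem for the $k$-curvature equation with a measure
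on the right hand side, up to the sharp threshold, and bound the solution
from above and below by the Wolff potential of the measure. We also prove a
boxing inequality for curvature integrals. It shows that, up to a constant
factor, $k$-curvature measures are locally the same as
$(n-k)$-dimensional Frostman measures.
\end{abstract}

\maketitle

\section{Introduction}

The potential theory of a nonlinear elliptic operator starts by attaching a
measure to each subharmonic function. It then asks which measures arise, and
how the measure controls the function. For the $p$-Laplacian the pointwise
control is given by the Wolff potential estimate of Kilpel\"ainen and Mal\'y
\cite{KM}. For the $k$-Hessian operator the measures were constructed by
Trudinger and Wang \cite{TW1}, and the potential estimate is due to Labutin
\cite{L}; see \cite{TW2,PV} for further developments.

Less is known for curvature operators. For the mean curvature, the measure
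was constructed in \cite{DTW}, and the Dirichlet problem with measure data was
studied in \cite{Z,DTW,LC}. For $1<k<n$, Dai, Wang and Zhou \cite{DWZ} took
the first step: they defined the $k$-curvature measure of a bounded, strictly
subharmonic function and proved its weak continuity. The aim of this paper is
to answer the two questions that follow this step.

Let $1\le k\le n-1$. For a smooth function $u$ on an open set $\Om\subset\R^n$
let $\kappa$ be the vector of principal curvatures of its graph, and let
\[
H_k[u]=\sigma_k(\kappa)=\sigma_k\Big(D\frac{Du}{\sqrt{1+|Du|^2}}\Big).
\]
We call $u$ {\it admissible}, or $k$-admissible, if it is $C^\infty$ and
$\kappa$ lies in the open cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.
An upper semicontinuous function is {\it $H_k$-subharmonic} if every $C^2$
function touching it from above has $\kappa\in\ol\Gamma_k$ at the point of
contact. We write $\SH(\Om)$ for the {\it locally bounded} $H_k$-subharmonic
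functions. In \S7 we show that $\mu_k[u]=H_k[u]\,dx$ has a weakly continuous
extension to all of $\SH(\Om)$.

A bounded smooth open set is {\it $j$-convex} if the principal curvatures of
its boundary lie in the open cone $\Gamma_j\subset\R^{n-1}$; for $j=0$ there is
no condition. Let $\KK(\Om)$ be the family of closures $E\subset\Om$ of nonempty
$(k-1)$-convex open sets. For a nonnegative Radon measure $\mu$ put
\[
P(E)=\frac1k\int_{\p E}\sigma_{k-1}(\p E),\qquad
\Lambda_\Om(\mu)=\sup_{E\in\KK(\Om)}\frac{\mu(E)}{P(E)},\qquad
\Lambda=\Lambda_{\R^n},
\]
and define the Wolff potential
\[
\WW_\mu(x,R)=\int_0^R\Big(\frac{\mu(B_r(x))}{r^{n-k}}\Big)^{1/k}dr .
\]
Our main result is as follows.

\begin{theo}\label{T1}
Let $\Om$ be a $k$-convex domain.

(i) Every $u\in\SH(\Om)$ satisfies $\Lambda_\Om(\mu_k[u])\le1$.

(ii) Let $\mu$ have compact support in $\Om$, with $\Lambda_\Om(\mu)<1$. Then
for every $\varphi\in C(\p\Om)$ there is a bounded $u\in\SH(\Om)$ such that
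\begin{equation}\label{DP}
\mu_k[u]=\mu\ \text{ in }\Om,\qquad
\lim_{x\to x_0}u(x)=\varphi(x_0)\ \text{ for all }x_0\in\p\Om .
\end{equation}

(iii) If in addition $\Lambda(\mu)\le\theta<1$, then $u$ can be chosen so that,
at every $x\in\Om$,
\begin{equation}\label{WE}
\min\varphi-C\,\WW_\mu(x,2\diam\Om)\le u(x)\le
\max\varphi-c\,\WW_\mu\big(x,\tfrac14\dist(x,\p\Om)\big),
\end{equation}
where $c=c(n,k)>0$ and $C=C(n,k,\theta)$. If $\Om$ is convex, then
$\Lambda(\mu)=\Lambda_\Om(\mu)$.
\end{theo}

The condition $\Lambda_\Om<1$ is due to Giaquinta \cite{Gi} for $k=1$, and to
Trudinger \cite{T1,T2} in general. Trudinger solved the Dirichlet problem under
this condition for regular positive densities, and examined its necessity. In
Theorem \ref{T1} the measure may be singular. The next theorem reduces the
condition, up to a constant, to a test on balls. Here $\HH(E)$ is the
Hausdorff content, the infimum of $\sum r_i^{n-k}$ over all coverings of $E$ by
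balls of radii $r_i$.

\begin{theo}\label{T2}
There is $C=C(n,k)$ such that
\begin{equation}\label{box}
\HH(E)\le C\int_{\p E}\sigma_{k-1}(\p E)\qquad\text{for all }E\in\KK(\R^n).
\end{equation}
Consequently
$C^{-1}\Lambda(\mu)\le\sup_{x,r}r^{k-n}\mu(B_r(x))\le C\Lambda(\mu)$.
\end{theo}

For $k=1$, \eqref{box} is Gustin's boxing inequality \cite{Gu}. There is also a
local form of \eqref{WE}, which holds for all functions in $\SH$.

\begin{theo}\label{T3}
Let $u\in\SH(B_R(x))$, $u\le0$, $\mu=\mu_k[u]$ and $a=\inf_{B_{R/4}(x)}|u|$.
There are $C,\eps_0>0$, depending only on $n$ and $k$, such that

(i) $\WW_\mu(x,R/4)\le C|u(x)|$;

(ii) if $a\le\eps_0R$ and $\mu(B_r(x))\le\eps_0r^{n-k}$ for $0<r\le R$, then
$|u(x)|\le C\big(a+\WW_\mu(x,R)\big)$.
\end{theo}

A restriction on $a$ is to be expected, as positive minimal graphs obey no
universal Harnack inequality \cite[Remark 2.1]{DTW}.

\begin{cor}\label{C4}
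(i) Let $\Lambda(\mu)\le\theta<1$. Then $\mu=\mu_k[u]$ for some
$u\in\SH(\R^n)$ which is bounded above if and only if
$\WW_\mu(0,\infty)<\infty$. In this case there is such a $u$ with
$c\WW_\mu(\cdot,\infty)\le-u\le C\WW_\mu(\cdot,\infty)$, where $c,C$ are as in
\eqref{WE}.

(ii) A compact set $K$ has $\mu_k[u](K)>0$ for some $u$ of class $\SH$ near $K$
if and only if $\mathcal H^{n-k}(K)>0$.
\end{cor}

We do not decide the borderline case $\Lambda_\Om(\mu)=1$. Nor do we claim
uniqueness in \eqref{DP}; for $k=1$, examples of non-uniqueness among
discontinuous weak solutions are given in \cite{LC}.

The Hessian theory uses sums, multiples and mollifications of subharmonic
functions, and none of these is available here. Moreover, the flux through a
level set saturates as the gradient tends to infinity, which is the reason for
the threshold in Theorem \ref{T1}. We therefore argue in three stages. First we
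prove the potential estimate for measures of small density. Following
\cite{TW2,DTW,DWZ} we use Perron liftings, here combined with a logarithmic
gradient estimate. This lets us solve the equation for small Frostman measures,
and the necessary condition, applied to these solutions, yields \eqref{box}.
Finally, \eqref{box} takes the place of the Sobolev inequality in a De Giorgi
iteration, which reaches every $\theta<1$.

The paper is arranged as follows. In \S2 we glue admissible functions and bound
their mass. The three stages are carried out, for smooth functions, in
\S\S3--5. In \S6 we approximate subharmonic functions by admissible ones, and
in \S7 we prove weak continuity without the strictness assumed in \cite{DWZ}.
The proofs are completed in \S8.

Unless stated otherwise, $c,C,\eps_0$ are positive constants depending only on
$n$ and $k$, with $\eps_0$ small. A subscript $\theta$ indicates further
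dependence on $\theta$. We often rescale by $u\mapsto r^{-1}u(r\,\cdot)$. This
preserves admissibility, the quantity $\Lambda$, and the densities
$\mu_k[u](B_\rho)/\rho^{n-k}$ of corresponding balls.

\section{Gluing and mass bounds}

On the graph of $u$ let $z$ be the height, $N$ the upward unit normal, $h$ the
second fundamental form and $\nabla$ the connection. Put
$\nu=(1+|Du|^2)^{-1/2}$ and $s=|\nabla z|=\sqrt{1-\nu^2}$, so that
$\nu\,dA=dx$. For a function $\eta=\eta(x)$,
\begin{equation}\label{geo}
\nabla^2z=\nu h,\quad \nabla\nu=-h\nabla z,\quad
\nabla^2\eta=D^2\eta+(N\cdot D\eta)h,\quad
\nabla z\cdot\nabla\eta=-\nu N\cdot D\eta .
\end{equation}
The Newton tensors $T_j=\sigma_jI-hT_{j-1}$, with $T_{-1}=0$, are divergence
free \cite{R}, and $\operatorname{tr}T_j=(n-j)\sigma_j$,
$T_j:h=(j+1)\sigma_{j+1}$. We write $T=T_{k-1}$, $H_0=1$, $H_{-1}=0$. If $u$ is
admissible, then $T_0,\dots,T_{k-1}$ are positive definite. Also, for a unit
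vector $e$, the restriction of $h$ to $e^\perp$ lies in $\Gamma_{k-1}$, and
$T(e,e)=\sigma_{k-1}(h|_{e^\perp})$.

The linearization of $H_k$ at any smooth function has the divergence form
$\p_i(a^{ij}\p_j\,\cdot)$, with $a^{ij}$ symmetric \cite{R}. At an admissible
function,
\begin{equation}\label{lin}
0\le a^{ij}\eta_i\eta_j=\nu T(\nabla\eta,\nabla\eta)\le nH_{k-1}[u]\,|D\eta|^2 .
\end{equation}
By the divergence form,
\begin{equation}\label{null}
\int_U(H_k[u]-H_k[v])=0\quad\text{if $u=v$ outside a compact subset of $U$.}
\end{equation}
Let $u$ be admissible, let $t$ be a regular value, and let $E_t=\{u\le t\}$ be
compact and nonempty. The restriction of $h$ to the level set is $s$ times the
second fundamental form of $\p E_t$. Hence $E_t\in\KK$. Integrating
$\operatorname{div}(T\nabla z)=k\sigma_k\nu$ we get
\begin{equation}\label{flux}
\mu_k[u](E_t)=\frac1k\int_{\p E_t}s^k\sigma_{k-1}(\p E_t)\le P(E_t).
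\end{equation}

We use the comparison principle for admissible functions without further
mention. We also use the classical theory of the problem
\begin{equation}\label{CD}
H_k[u]=F(x,u)\ \text{ in }\Om,\qquad u=\varphi\ \text{ on }\p\Om .
\end{equation}

\begin{lem}\label{class}
Let $\Om$ be $k$-convex. Let $F,\varphi$ be smooth, with $F>0$, $F_u\ge0$, and
$F(x,\varphi)<\sigma_k(\p\Om)$ on $\p\Om$.

(i) Admissible solutions of \eqref{CD} are bounded in each $C^m(\ol\Om)$ in
terms of $\sup|u|$ and the data.

(ii) If some admissible $\underline u$ on $\ol\Om$ satisfies
$H_k[\underline u]\ge F(x,\underline u)$ in $\Om$ and $\underline u\le\varphi$
on $\p\Om$, then \eqref{CD} has a unique admissible solution in
$C^\infty(\ol\Om)$.
\end{lem}

Part (i) is the a priori estimate of Ivochkina \cite{I}, together with the
Evans--Krylov theory; see also \cite{CNS,T1} and \cite[Theorem 6.2]{DWZ}.
Part (ii) follows by the method of continuity, since $\underline u$ supplies
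the bound for $\sup|u|$.

Fix a smooth even function $g$ with $g(t)=|t|/2$ for $|t|\ge1$ and $g''>0$ on
$(-1,1)$. Set
\[
\mx(u,v)=\frac{u+v}2+\eps g\Big(\frac{u-v}\eps\Big).
\]
This lies between $\max(u,v)$ and $\max(u,v)+\eps$, and it equals $\max(u,v)$
where $|u-v|\ge\eps$. The next lemma is a version of \cite[Lemma 2.4]{DWZ}
which needs no transversality.

\begin{lem}\label{glue}
If $u,v$ are admissible on a compact set $K$, then so is $\mx(u,v)$ for all
small $\eps$.
\end{lem}

\begin{proof}
Let $w=\mx(u,v)$, $\xi=Du-Dv$ and $\lambda=\frac12+g'\in[0,1]$. Then
\[
Dw=\lambda Du+(1-\lambda)Dv,\qquad D^2w=A+\eps^{-1}g''\,\xi\otimes\xi,
\]
where $A=\lambda D^2u+(1-\lambda)D^2v$. We take eigenvalues with respect to the
metric $I+Dw\otimes Dw$, and regard $(x,\lambda)$ as independent variables in
$K\times[0,1]$.

Where $\lambda(1-\lambda)\xi=0$ we have $A\in\Gamma_k$, because the cone is
convex. This persists on a neighbourhood of that set, and there
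$D^2w\in\Gamma_k$ for every $\eps$. Off this neighbourhood, $|\xi|$ and $g''$
have positive lower bounds. On $\ker\xi$ the metrics of $u$, $v$ and $w$
coincide, so $A|_{\ker\xi}$ lies in a compact subset of $\Gamma_{k-1}$. Since
\[
\sigma_j(A+t\,\xi\otimes\xi)=\sigma_j(A)+t|\xi|^2\sigma_{j-1}(A|_{\ker\xi}),
\]
we obtain $D^2w\in\Gamma_k$ when $\eps$ is small.
\end{proof}

From now on $\eps$ in $\mx$ is always taken small enough for Lemma \ref{glue}.

\begin{lem}\label{mass}
(i) Let $u,v$ be admissible on $\ol U$, where $U$ is bounded and open. If $u<v$
on $\p U$, then $\mu_k[u](\{u>v\})\le\mu_k[v](U)$.

(ii) If $u$ is $j$-admissible in $B_r$, $j\le k$, then
$\int_{B_r}H_j[u]\le Cr^{n-j}$.

(iii) Let $w$ be admissible on $\ol B_R$, with $w=0$ on $\p B_R$. If
$D=R^{k-n}\mu_k[w](B_R)\le\eps_0$, then
$\max_{\ol B_{R/8}}w\ge-CRD^{1/k}$.
\end{lem}

\begin{proof}
For (i), apply \eqref{null} to $\mx(u,v)$ and $v$, and let $\eps\to0$.

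For (ii), let $r'<r''<r$. Use (i), with $j$ in place of $k$, for $U=B_{r''}$
and $v=L(|x|^2-r'^2)$. By \eqref{flux}, $\mu_j[v](U)\le Cr^{n-j}$. Let
$L\to\infty$ and then $r'\to r$.

For (iii), take $R=1$. If $w<-2t$ on $\ol B_{1/8}$ with $0<t\le1$, then (i) for
the pair $t(|x|^2-2)$, $w$ gives $ct^k\le D$.
\end{proof}

\section{Perron lifting}

We begin with a logarithmic gradient estimate. The proof combines the cut-off
of Korevaar \cite{K} with the argument of Cheng and Yau \cite{CY}.

\begin{lem}\label{grad}
Let $u<0$ be admissible on $\ol B_1$, with $H_k[u]$ equal to a constant
$\sigma\le1$. If $A\ge1$ and $|u(0)|\le A/2$, then
$|Du(0)|\le C(n,k,A)|u(0)|$.
\end{lem}

\begin{proof}
Let $v=-u$, $p=|Du|=s/\nu$ and $\zeta=A(1-|x|^2)-v$. We may assume $p(0)>0$.
We compute at a maximum point of $G=\zeta^\beta p/v$ in $\{\zeta>0\}$, where
$\beta\ge8$ will be fixed below. Put
\[
\langle\xi,\xi'\rangle=\frac{T(\xi,\xi')}{\sigma_{k-1}},\qquad
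\|\xi\|^2=\langle\xi,\xi\rangle\le n|\xi|^2,\qquad
\mathcal L=\frac{T:\nabla^2}{\sigma_{k-1}} .
\]
Choose an orthonormal frame with $e_1=e=\nabla z/s$, and let
\[
X=\nabla\log p=\frac{he}{\nu s},\qquad Y=\frac{\nabla z}v,\qquad
q=\sum_{j\ge2}\|he_j\|^2 .
\]
If $\kappa_i\le0$, the corresponding eigenvalue of $T$ is
$\sigma_{k-1}-\kappa_i\sigma_{k-2}(\kappa|i)\ge\sigma_{k-1}$. Keeping only these
directions and using the Cauchy--Schwarz inequality, we find that
\begin{equation}\label{neg}
\|X\|^2\ge(X\cdot e)^2\quad\text{whenever }X\cdot e\le0 .
\end{equation}

As $\sigma_k$ is constant, the Codazzi equations give
$\mathcal L\nu=-(\|he\|^2+q)\nu$. Now $\log p=f(\nu)$, where $f'=-1/(\nu s^2)$
and $f''=(3s^2-2)f'^2$. Hence
\[
\mathcal L\log p=(2s^2-1)\|X\|^2+q/s^2 .
\]
We have $\mathcal Lz\ge0$. Since $\sigma\le1$, Maclaurin's inequality gives
$\sigma_k\le C\sigma_{k-1}$, and so $\mathcal L\zeta\ge-CA$. At the maximum
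point, therefore, $X+Y=-\beta\nabla\zeta/\zeta$ and
\begin{equation}\label{max}
0\ge(2s^2-1)\|X\|^2+\frac q{s^2}+\|Y\|^2-\frac{\|X+Y\|^2}\beta
-\frac{CA\beta}\zeta .
\end{equation}

Suppose that $\nu\le1/(8A)$. The horizontal part of $e$ has length $\nu$, so
$e\cdot\nabla\zeta\ge s-2A\nu\ge\frac12$, and $X\cdot e\le-\beta/(2\zeta)$. By
\eqref{neg} and \eqref{max},
\[
0\ge\frac12\|X\|^2-\frac{CA\beta}\zeta\ge\frac{\beta^2}{8\zeta^2}
-\frac{CA\beta}\zeta .
\]
As $\zeta\le A$, this is false once $\beta$ is a large multiple of $A^2$. We
fix such a $\beta$. Then $\nu>1/(8A)$.

In the rest of the proof constants may depend on $A$. Let $\tau=1/(\zeta|Y|)$,
so that $|X+Y|\le C\tau|Y|$. Suppose that $\tau$ is small. Then
$X\cdot e\le-|Y|/2$, and \eqref{neg} gives $\langle X,Y\rangle\le-|Y|^2/8$. In
other words $\langle he,e\rangle\le-\nu s|Y|/8$. Since
$\sum_j\langle he_j,e_j\rangle=k\sigma_k/\sigma_{k-1}>0$, it follows that
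\[
nq\ge\Big(\sum_{j\ge2}\langle he_j,e_j\rangle\Big)^2\ge\frac{\nu^2s^2|Y|^2}{64}.
\]
The other terms in \eqref{max} add up to at least $-C\tau|Y|^2$. This is a
contradiction, so $\tau\ge c$. Thus $\zeta p/v=1/(\nu\tau)\le C$, and $G\le C$
everywhere. As $\zeta(0)\ge A/2$, the lemma follows.
\end{proof}

Let $u$ be admissible on the closure of $B=B_r(y)$, and let
$0<\sigma<\min(r^{-k},\min H_k[u])$. By Lemma \ref{class} there is an admissible
$u^B$ with $H_k[u^B]=\sigma$ in $B$ and $u^B=u$ on $\p B$. We call it a
{\it lifting} of $u$. It satisfies $u\le u^B\le\max_{\ol B}u$. By Lemma
\ref{grad}, $|Du^B|$ is bounded on compact subsets of $B$ in terms of
$\osc_Bu$, independently of $\sigma$. Integrating the bound for $D\log|u^B|$
along rays from $y$, we also obtain a Harnack inequality:
\begin{equation}\label{har}
u\le0,\ \ |u^B(y)|\le\eps_0r\quad\Longrightarrow\quad
|u^B|\le C|u^B(y)|\ \text{ on }\ol B_{r/2}(y).
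\end{equation}

In the rest of this section, balls with no centre indicated are centred at a
fixed point $x$. Let $u$ be admissible on $\ol B_{2r}$, and write
$\mu=\mu_k[u]$. A {\it modification of $u$ at scale $r$} is an admissible
function which equals $u$ outside a compact subset of
$B_{3r/2}\setminus\ol B_{r/2}$. Define
\[
M(r)=\max_{\ol B_r}u,\qquad
m(r)=\sup\Big\{\min_{\p B_r}\tilde u\ :\ \tilde u
\text{ a modification of $u$ at scale }r\Big\}.
\]
By the maximum principle, $m(r)\le M(2r)$.

\begin{lem}\label{chain}
If $u\le0$ on $\ol B_{2r}$ and $a=-M(r)\le\eps_0r$, then $m(r)\ge-Ca$.
\end{lem}

\begin{proof}
Take $r=1$, and note that $a>0$. Choose points $y_1,\dots,y_J\in\p B_1$, with
$J\le C$, such that $u(y_1)=-a$, $|y_{i+1}-y_i|\le\frac18$, and the balls
$\ol B_{1/8}(y_i)$ cover $\p B_1$. Let $u_0=u$. Given $u_{i-1}$, let $v_i$ be a
lifting of it in $B_{1/4}(y_i)$. Put $u_i=\mx(u_{i-1},v_i-a)$ in this ball and
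$u_i=u_{i-1}$ elsewhere. Each $u_i$ is a modification of $u$, so $u_i\le0$, and
$u_i\ge u_{i-1}$. By \eqref{har} and induction, $u_i\ge-C^ia$ on
$\ol B_{1/8}(y_i)$. The function $u_J$ gives the claim.
\end{proof}

\begin{lem}\label{low}
If $u$ is admissible on $\ol B_R$, then $\WW_\mu(x,R/4)\le C(M(R)-u(x))$.
\end{lem}

\begin{proof}
Let $r\le R/2$ and $a=M(2r)-M(r)$. We claim that
$\mu(B_{r/2})\le Cr^{n-2k}a^k$. If $a\ge\eps_0r$ this is Lemma \ref{mass}(ii).
Otherwise Lemma \ref{chain} gives a modification $\tilde u$ with
$\tilde u>M(2r)-Ca$ on $\p B_r$. The paraboloid
$\psi(y)=M(2r)+Ca(|y-x|^2/r^2-2)$ is less than $\tilde u$ on $\p B_r$ and greater
than $\tilde u$ on $\p B_{2r}$. Consider the function equal to $\tilde u$ in
$B_r$ and to $\mx(\tilde u,\psi)$ outside. It is admissible, and it equals $u$
in $B_{r/2}$ and $\psi$ near $\p B_{2r}$. So \eqref{null} gives
$\mu(B_{r/2})\le\mu_k[\psi](B_{2r})$, which proves the claim. Therefore
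\[
\WW_\mu(x,R/4)\le C\int_0^{R/2}\big(M(2r)-M(r)\big)\frac{dr}r
\le C\big(M(R)-u(x)\big).\qedhere
\]
\end{proof}

\begin{lem}\label{step}
For every $\delta>0$ there is an admissible $w$ on $\ol B_{2r}$, vanishing on
$\p B_{2r}$, such that
\begin{equation}\label{cmp}
\mu_k[w](B_{2r})\le2\mu(B_{2r}),\qquad
u\ge m(r)-\delta+w\ \text{ on }\ol B_{r/2}.
\end{equation}
If $D=r^{k-n}\mu(B_{2r})\le\eps_0$, then $m(r/4)\ge m(r)-CrD^{1/k}$.
\end{lem}

\begin{proof}
Take a modification $\tilde u$ with $\tilde u\ge m(r)-\delta$ on $\p B_r$. Let
$\chi\in C_0^\infty(B_{2r})$, with $0\le\chi\le1$ and $\chi=1$ on $B_r$. For
small $\sigma>0$ solve
\[
H_k[w]=\chi H_k[\tilde u]+(1-\chi)\sigma\ \text{ in }B_{2r},\qquad
w=0\ \text{ on }\p B_{2r}.
\]
This is possible because $\tilde u-M(2r)$ is a subsolution. The mass bound
follows from \eqref{null}. Comparison in $B_r$ gives
$w+m(r)-\delta\le\tilde u$, and \eqref{cmp} follows.

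Let $D\le\eps_0$. By Lemmas \ref{mass}(iii) and \ref{chain}, $w$ has a
modification $\tilde w$ at scale $r/4$ with $\tilde w\ge-CrD^{1/k}$ on
$\p B_{r/4}$. By \eqref{cmp}, $\mx(u,\tilde w+m(r)-2\delta)$ is a modification
of $u$ at scale $r/4$. Now let $\delta\to0$.
\end{proof}

Let $u\le0$ be admissible on $\ol B_{R/2}$. Put $r_j=4^{-j-1}R$,
$D_j=r_j^{k-n}\mu(B_{2r_j})$ and $a=-M(R/4)$. Lemmas \ref{chain} and \ref{step}
show that if $a\le\eps_0R$ and $D_j\le\eps_0$ for $0\le j<J$, then
\begin{equation}\label{iter}
M(2r_J)\ge m(r_J)\ge-C\Big(a+\sum_{j<J}r_jD_j^{1/k}\Big).
\end{equation}
For any measure $\mu$, integration over the intervals $(2r_j,4r_j)$ gives
\begin{equation}\label{sum}
\sum_{j\ge0}r_jD_j^{1/k}\le C\,\WW_\mu(x,R).
\end{equation}
Letting $J\to\infty$, we obtain Theorem \ref{T3}(ii) for admissible functions.

\section{The boxing inequality}

We first prove the necessary condition for smooth functions; compare
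\cite{T2}. The proof uses a penalized obstacle problem, in the manner of
\cite[Appendix 1]{DWZ} and \cite{B}.

\begin{lem}\label{nec}
Let $\Om$ be $k$-convex and let $v$ be admissible on $\ol\Om$. Then
$\mu_k[v](E)\le P(E)$ for all $E\in\KK(\Om)$.
\end{lem}

\begin{proof}
Let $\delta>0$ be small, and let $\psi=f(\dist(\cdot,E))$. Here $f$ is smooth,
$f=\min v-1$ near $0$, $f=\max v+1$ on $[\delta,\infty)$, and $f'\ge0$ is first
nondecreasing and then nonincreasing. Put $s(t)=f'/\sqrt{1+f'^2}$. On the
parallel hypersurface $\Sigma_t=\{\dist(\cdot,E)=t\}$, $0<t<\delta$,
\[
H_k[\psi]=s^{k-1}s'\,\sigma_{k-1}(\Sigma_t)+s^k\sigma_k(\Sigma_t).
\]
We have $\sigma_{k-1}(\Sigma_t)>0$ and $\int(s^{k-1}s')_+\,dt\le1/k$. Hence
$\int_\Om(H_k[\psi])_+\le P(E)+O(\delta)$. Choose a smooth $F>(H_k[\psi])_+$,
small near $\p\Om$, with $\int_\Om F\le P(E)+O(\delta)$. Solve
\[
H_k[w]=Fe^{w-\psi}\ \text{ in }\Om,\qquad w=\psi\ \text{ on }\p\Om .
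\]
A subsolution is $v$ minus a large constant. At a positive maximum of $w-\psi$
we would have $F<H_k[w]\le H_k[\psi]$, which is impossible. So $w\le\psi$, and
$H_k[w]\le F$. Since $v>w$ on $E$ and $v<w$ on $\p\Om$, Lemma \ref{mass}(i)
gives $\mu_k[v](E)\le\int_\Om F$. Let $\delta\to0$.
\end{proof}

\begin{lem}\label{fro}
Let $K\subset\ol B_1$ be compact, and let $U$ be open with
$K\subset U\subset B_2$. There is an admissible $v$ on $\ol B_2$ with
$-\frac12\le v<0$ and $\mu_k[v](U)\ge c\,\HH(K)$.
\end{lem}

\begin{proof}
By Frostman's lemma \cite[Theorem 8.8]{M} and mollification, there is a
nonnegative $f\in C_0^\infty(U)$ with $\int f\ge c\,\HH(K)$ and
$\int_{B_r(x)}f\le r^{n-k}$ for all balls. For a small $\tau>0$ and
$0\le t\le1$ consider
\[
H_k[v]=\tau(1+tf)\ \text{ in }B_{32},\qquad v=0\ \text{ on }\p B_{32}.
\]
For $t=0$ the solution is a spherical cap. Let $v$ be an admissible solution for
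some $t$. Its measure gives mass at most $C\tau r^{n-k}$ to each ball of radius
$r$. By Lemma \ref{mass}(iii), $\max_{\ol B_4}v\ge-C\tau^{1/k}$. Applying
\eqref{iter} and \eqref{sum} with $R=24$ at each $x\in\ol B_2$, we get
$v\ge-C\tau^{1/k}$ on $\ol B_2$. Outside $B_2$ we have $H_k[v]=\tau$, and
comparison with $C\tau^{1/k}(|x|^2-32^2)$ gives a bound of the same form. Fix
$\tau=\tau(n,k)$ so that $|v|\le\frac12$. By Lemma \ref{class}(i) and the method
of continuity there is a solution for $t=1$, and it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By scaling we may assume $E\subset\ol B_1$. Let $E^\delta$ be the closed
$\delta$-neighbourhood of $E$, which lies in $\KK(B_2)$ for small $\delta$. Apply
Lemma \ref{fro} with $K=E$ and $U$ the interior of $E^\delta$. By Lemma \ref{nec},
\[
c\,\HH(E)\le\mu_k[v](E^\delta)\le P(E^\delta).
\]
Letting $\delta\to0$ gives \eqref{box}. Let $S=\sup r^{k-n}\mu(B_r(x))$. Then
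$\mu(E)\le S\,\HH(E)\le CS\,P(E)$, so $\Lambda(\mu)\le CS$. Testing with balls
gives $S\le C\Lambda(\mu)$.
\end{proof}

Lemma \ref{fro} has a second consequence. If $w$ is admissible on $\ol B_{2r}$
and vanishes on $\p B_{2r}$, then
\begin{equation}\label{sub}
\HH\big(\{w\le-r\}\cap\ol B_r\big)\le C\mu_k[w](B_{2r}).
\end{equation}
Indeed, take $r=1$ and $U=\{w<-\frac12\}$ in Lemma \ref{fro}, and apply Lemma
\ref{mass}(i) to the pair $v,w$.

\section{Estimates below the threshold}

Throughout this section $0<\theta<1$ and $\alpha=1/(n-k)$. For an admissible
$u$ we define a measure $\omega_u$ as follows. Its density is zero where $Du=0$.
At any other point its density is $\sigma_{k-1}$ of the level set of $u$ through
that point. This measure controls the defect in \eqref{flux}.

\begin{lem}\label{om}
If $u$ is admissible in $B_r$, then $\omega_u(B_r)\le Cr^{n-k+1}$. On any
interval of $t$ where $E_t=\{u\le t\}$ is compact and nonempty, $\omega_u(E_t)$
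is locally absolutely continuous, and
\begin{equation}\label{def}
P(E_t)\le\mu_k[u](E_t)+\frac d{dt}\omega_u(E_t)\quad\text{for a.e. }t.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda\ge1$ and $W_\lambda=(1+\lambda^2|Du|^2)^{1/2}$. At a point where
$Du\ne0$, let $A'$ be the restriction of $D^2u$ to $(Du)^\perp$. Then
\[
H_j[\lambda u]=(\lambda/W_\lambda)^j\big(\sigma_j(A')+W_\lambda^{-2}S_j\big),
\qquad S_j=\sigma_j(D^2u)-\sigma_j(A').
\]
The last factor is affine in $W_\lambda^{-2}$. For $j\le k-1$ it is positive
both at $\lambda=1$ and at $\lambda=\infty$. So $\lambda u$ is
$(k-1)$-admissible; at critical points this is clear. Moreover, where $Du\neq0$,
$H_{k-1}[\lambda u]$ tends to the density of $\omega_u$ as $\lambda\to\infty$.
The first assertion now follows from Lemma \ref{mass}(ii) and Fatou's lemma. The
second follows from \eqref{flux}, Sard's theorem and the coarea formula, because
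$1-s^k\le k(1-s)\le k/|Du|$.
\end{proof}

The next proof follows the argument for $k=1$ in \cite[Theorem 3.2]{DTW}, with
$\omega_u$ in place of volume. Let $\Om$ be $k$-convex and let
$d=\dist(\cdot,\p\Om)$. Let $d_0>0$ be so small that the hypersurfaces
$\{d=t\}$, $t\le d_0$, are smooth and $k$-convex. We consider positive
$f\in C^\infty(\ol\Om)$ such that
\begin{equation}\label{hyp}
\begin{aligned}
&f\le\theta\,\sigma_k(\{d=t\})\ \text{ on }\{d=t\},\ \ 0\le t\le d_0,\\
&\textstyle\int_Ef\le\theta P(E)\ \text{ for all }E\in\KK(\{d>d_0/2\}).
\end{aligned}
\end{equation}

\begin{prop}\label{glob}
Assume \eqref{hyp}. For every smooth $\varphi$ there is an admissible $u$ on
$\ol\Om$ with $H_k[u]=f$ in $\Om$ and $u=\varphi$ on $\p\Om$. It satisfies
$\min\varphi-C\le u\le\max\varphi$, where $C=C(k,\Om,d_0,\theta)$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $\Om,d_0,\theta$. By Lemma \ref{class}(ii)
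the problem with right hand side $\tau f$ is solvable for small $\tau>0$. By the
method of continuity it suffices to prove the lower bound.

Let $b=\min\varphi$ and $D=b-\min u$. If $D$ is large, then $b-Dd/d_0$ is a
subsolution in $\{d<d_0\}$, by the first condition in \eqref{hyp}. So it lies
below $u$ there. Hence $E_t\subset\{d>d_0/2\}$ for $b-D<t<b-D/2$. By Lemma
\ref{om}, the restriction of $\omega_u$ to $\{d>d_0/2\}$ gives mass at most
$Cr^{n-k+1}$ to every ball of radius $r$. Since
$\sum r_i^{n-k+1}\le(\sum r_i^{n-k})^{1+\alpha}$, the function
$y(t)=\omega_u(E_t)$ satisfies
\[
0<y(t)\le C\,\HH(E_t)^{1+\alpha}\le CP(E_t)^{1+\alpha}\le Cy'(t)^{1+\alpha}
\]
for a.e. such $t$. Here we used \eqref{box}, and then \eqref{def} with
\eqref{hyp}. Thus $(y^{\alpha/(1+\alpha)})'\ge c$ on an interval of length
$D/2$. As $y\le C$, we get $D\le C$.
\end{proof}

For the potential estimate we need a local version of this bound.

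\begin{lem}\label{DG}
Let $u$ be admissible in $B_4$, with $\Lambda_{B_4}(\mu_k[u])\le\theta$. There
is $\eps_\theta\in(0,1)$ such that $\HH(\{u<0\}\cap B_1)\le\eps_\theta$ implies
$u(0)\ge-\frac12$.
\end{lem}

\begin{proof}
Let $\phi=|x|^2-1$ and $w=\mx(u,\phi)$ on $\ol B_3$. For $-\frac12\le t\le0$ put
\[
G_t=\{u<t\}\cap\{\phi<t\},\qquad y(t)=\HH(G_t),\qquad
\Phi(t)=\limsup_{\eps\to0}\mu_k[w](G_t)\le C .
\]
Since $y<1$, nearly optimal coverings of $G_t$ consist of balls of radius less
than $1$ inside $B_3$. So Lemmas \ref{mass}(ii) and \ref{om} give, for $v=u$ and
for $v=w$,
\begin{equation}\label{lower}
\omega_v(G_t)+\int_{G_t}\big(H_{k-1}[v]+H_{k-2}[v]\big)\le Cy(t)^{1+\alpha}.
\end{equation}
Fix $-\frac12\le t_1<t_2\le0$. Put $\ell=t_2-t_1$, $t_*=t_1+\ell/2$ and
$Q=\ell^{-2}y(t_2)^{1+\alpha}$, and let $\eps<\ell/32$. We proceed in three
steps.

(i) For $t_*+\eps<t<t_2$ we have $G_{t_*}\subset\{w\le t\}\subset G_{t_2}$.
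Average \eqref{def} for $w$ over these $t$, and use \eqref{lower}. We find a set
$E\in\KK(B_4)$ such that
\begin{equation}\label{s1}
G_{t_*}\subset E,\qquad P(E)\le\mu_k[w](G_{t_2})+CQ .
\end{equation}

(ii) We claim that
\begin{equation}\label{s2}
\mu_k[w](G_{t_1})\le\mu_k[u](G_{t_*})+CQ .
\end{equation}
Choose cut-off functions $\eta(x)$ and $\chi(z)$, with values in $[0,1]$ and
$j$-th derivatives bounded by $C\ell^{-j}$ for $j=1,2$. We require that $\eta=1$
on $\{\phi\le t_1\}$ and $\supp\eta\subset\{\phi<t_1+\ell/8\}$, and that
$\chi=1$ for $z\le t_1+\ell/4$ and $\chi=0$ for $z\ge t_*$. On the graph of
$v\in\{u,w\}$ we have $\operatorname{div}(T\nabla z)=k\sigma_k\nu$, and hence
\begin{equation}\label{ibp}
k\int\chi(v)\eta\,d\mu_k[v]=-\int\chi'\eta\,T(\nabla z,\nabla z)\,dA
-\int\chi\,T(\nabla z,\nabla\eta)\,dA .
\end{equation}
Wherever $\chi'(v)\eta\ne0$ we have $u>\phi+\eps$, so that $u=w$ nearby. The
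first integral on the right is therefore the same for $u$ and for $w$. For the
second, \eqref{geo} gives
\[
T(\nabla z,\nabla\eta)=-\nu\sigma_{k-1}N\cdot D\eta+T_{k-2}(\nabla\nu,\nabla\eta).
\]
Integrating by parts once more and using $\nu\,dA=dx$, we obtain
\[
-\int\chi\,T(\nabla z,\nabla\eta)\,dA
=\int\Big(k\chi\sigma_{k-1}N\cdot D\eta+\chi\,T_{k-2}:D^2\eta
+\chi'T_{k-2}(\nabla z,\nabla\eta)\Big)dx .
\]
The integrand vanishes outside $G_{t_*}$, and its absolute value is at most
$C\ell^{-2}(H_{k-1}[v]+H_{k-2}[v])$. By \eqref{lower}, the left hand sides of
\eqref{ibp} for $u$ and $w$ differ by at most $CQ$. Now $\chi(w)\eta=1$ on
$G_{t_1}$, and $\chi(u)\eta=0$ outside $G_{t_*}$. This proves \eqref{s2}.

(iii) By hypothesis $\mu_k[u](G_{t_*})\le\theta P(E)$, and by \eqref{box},
$y(t_1)\le CP(E)$. Combine these with \eqref{s1} and \eqref{s2}, and let
$\eps\to0$. For all $t_1<t_2$ we get
\[
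\Phi(t_1)\le\theta\Phi(t_2)+CQ,\qquad y(t_1)\le C\Phi(t_2)+CQ .
\]
Since $\theta<1$ and $\Phi$ is bounded, the usual iteration
\cite[Lemma 6.1]{G} turns the first inequality into $\Phi(t_1)\le C_\theta Q$.
Use this on $[t_*,t_2]$, and use the second inequality on $[t_1,t_*]$. The
result is
\[
y(t_1)\le C_\theta(t_2-t_1)^{-2}y(t_2)^{1+\alpha}.
\]
Thus $y_j=y(-\frac12+2^{-j-1})$ satisfies
$y_{j+1}\le C_\theta4^jy_j^{1+\alpha}$. If $y_0\le\eps_\theta$ is small enough,
then $y_j\to0$. So the open set $G_{-1/2}$ is empty, and $u(0)\ge-\frac12$.
\end{proof}

\begin{prop}\label{wol}
Let $u\le0$ be admissible on $\ol B_R(x)$. Let $\mu=\mu_k[u]$ and
$a=\min_{\ol B_{R/4}(x)}|u|$, and suppose that
$\Lambda_{B_R(x)}(\mu)\le\theta$. There is $c_\theta>0$ such that
\[
a+\WW_\mu(x,R)\le c_\theta R\quad\Longrightarrow\quad
|u(x)|\le C_\theta\big(a+\WW_\mu(x,R)\big).
\]
\end{prop}

\begin{proof}
We use the notation of \eqref{iter}. Let $\eps_1\le\eps_0$ be a small multiple
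of $\eps_\theta$. If $D_j\le\eps_1$ for all $j$, the claim follows from
\eqref{iter} and \eqref{sum}.

Otherwise let $J$ be the first index with $D_J>\eps_1$. By \eqref{sum},
$r_J\le C_\theta\WW_\mu(x,R)$. In particular $J\ge1$ if $c_\theta$ is small. Let
$r=r_{J-1}$, and let $w$ be given by Lemma \ref{step} with $\delta=r$. By
\eqref{cmp} and \eqref{sub},
\[
\HH\big(\{u<m(r)-2r\}\cap B_{r/2}\big)\le C\mu(B_{2r})\le C\eps_1r^{n-k}.
\]
Lemma \ref{DG}, rescaled to the unit length $r/2$, gives $u(x)\ge m(r)-3r$. It
remains to apply \eqref{iter} to $m(r)$, and to recall that $r=4r_J$.
\end{proof}

\section{Approximation}

Approximation on balls is \cite[Theorem 4.1]{DWZ}. We need it on $k$-convex
domains, and we use the same penalized equation. To compare its solution with a
viscosity subsolution we use a sup-convolution over balls of variable radius, a
device that goes back to Caffarelli \cite{C}.

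\begin{lem}\label{app}
Let $u\in\SH(\Om)$ and let $U\Subset\Om$ be a $k$-convex domain. If
$\psi\in C^\infty(\R^n)$ and $\psi>u$ on $\ol U$, there is an admissible $w$ on
$\ol U$ with $u\le w\le\psi$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $\psi>u+3\delta$ near $\ol U$. For large $\beta$, Lemma
\ref{class} gives a solution of
\[
H_k[w]=e^{\beta(w-\psi+\delta)}\ \text{ in }U,\qquad
w=\psi-2\delta\ \text{ on }\p U .
\]
Here $|x|^2$ minus a constant is a subsolution. At a positive maximum of
$w-\psi$ we would have $e^{\beta\delta}\le H_k[\psi]$. So $w\le\psi$ for large
$\beta$.

Suppose that $w<u$ somewhere. Let $\rho(y)=\eps(1+|y|^2)$, where $\eps$ is small
and independent of $\beta$. Let $K(x,y)=(\rho(y)^2-|x-y|^2)^{1/2}$. The function
$u(x)-w(y)+K(x,y)$ has a positive maximum over
$\{y\in\ol U,\ |x-y|\le\rho(y)\}$, say at $(x_0,y_0)$. Then
\[
w(y_0)<u(x_0)+\rho(y_0)<\psi(y_0)-2\delta .
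\]
Hence $y_0\in U$ and $H_k[w](y_0)\le e^{-\beta\delta}$. Also $K(x_0,y_0)>0$.
Otherwise, moving $y_0$ a distance $t$ towards $x_0$ would increase $K$ by an
amount of order $\sqrt t$, since $|D\rho|<\frac12$.

At $(x_0,y_0)$ put $p=(x_0-y_0)/K$, $W=\rho/K=\sqrt{1+|p|^2}$ and $b=D\rho$. Then
$q:=Dw(y_0)=p+Wb$. Write $|\xi|_p^2=|\xi|^2+(p\cdot\xi)^2$, and similarly for
$q$. The linear map $Q_0\xi=\xi+(b\cdot\xi)p/W$ satisfies
\[
|Q_0\xi|_p^2=|\xi|_q^2-(b\cdot\xi)^2 .
\]
Its polar decomposition therefore gives an isometry
$Q:(\R^n,|\cdot|_q)\to(\R^n,|\cdot|_p)$ with $|(Q-Q_0)\xi|_p\le|b|^2|\xi|$.
Define $\phi$ near $x_0$ by
\[
\phi(x_0+Q\xi)=w(y_0+\xi)-K(x_0+Q\xi,\,y_0+\xi).
\]
Up to a constant, $\phi$ touches $u$ from above at $x_0$, and $D\phi(x_0)=p$. As
a function of $(\rho,x-y)$, $K$ is homogeneous of degree one, so its Hessian
annihilates $(1,p/W)$. It follows that
\[
D^2\phi(Q\xi,Q\xi)=D^2w(\xi,\xi)-2\eps W|\xi|^2+\frac W\rho|(Q-Q_0)\xi|_p^2
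\le D^2w(\xi,\xi)-\eps W|\xi|^2,
\]
because $|b|^4/\rho=O(\eps^3)$. Since $u$ is $H_k$-subharmonic and $Q$ is an
isometry, the form on the left lies in $\ol\Gamma_k$ with respect to
$|\cdot|_q$. With respect to the same metric, the form $|\xi|^2$ has $n-1\ge k$
eigenvalues equal to $1$. As $\sqrt{1+|q|^2}\le2W$, we conclude that
$H_k[w](y_0)\ge(\eps/2)^k$. For large $\beta$ this is a contradiction.
\end{proof}

Taking $\psi=\psi_j\searrow u$, we obtain uniformly bounded admissible functions
$u_j\ge u$ which converge to $u$ at every point of $\ol U$. Moreover
$\max_Ku_j\to\max_Ku$ for each compact $K\subset\ol U$.

\begin{lem}\label{cpt}
(i) If $u\in\SH(\Om)$ and $B_r(x)\Subset\Om$, then
$|\{u\ge u(x)-r\}\cap B_r(x)|\ge cr^n$.

(ii) A locally uniformly bounded sequence in $\SH(\Om)$ has a subsequence $u_j$
which converges a.e. to $u(x)=\limsup_{j\to\infty,\,y\to x}u_j(y)$. This
function belongs to $\SH(\Om)$.
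\end{lem}

\begin{proof}
(i) By Lemma \ref{app} we may assume that $u$ is admissible. Let $V(r)$ be the
volume of the part of the subgraph inside the ball of $\R^{n+1}$ with centre
$(x,u(x))$ and radius $r$. Extend $N$ independently of $z$; its divergence is
$-H_1[u]<0$. So the area of the graph inside this ball is at most $V'(r)$. The
isoperimetric inequality gives $V^{n/(n+1)}\le CV'$. Hence $V(r)\ge cr^{n+1}$,
which implies (i).

(ii) Let $v$ be admissible with $|v|\le M$. Multiplying $H_1[v]\ge0$ by
$\eta(v+M)$, where $\eta\geq0$ is a cut-off function, we get
$\int\eta\nu|Dv|^2\le2M\int|D\eta|$. By Lemma \ref{app} the given sequence is
therefore bounded in $BV_{\rm loc}$. So a subsequence converges a.e. to some
$\hat u\le u$. Passing to the limit in (i) gives
$|\{\hat u\ge u(x)-r\}\cap B_r(x)|\ge cr^n$ for all small $r$. Thus
$\hat u=u$ at the Lebesgue points of $\hat u$. Finally, $u\in\SH(\Om)$ by the
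stability of viscosity subsolutions.
\end{proof}

\section{Weak continuity}

Admissible functions do not form a convex set, but the condition
$\Lambda_\Om<1$ is convex in the measure. We may therefore join two functions by
a path along which the measure varies linearly.

\begin{lem}\label{hol}
Let $u,v$ be admissible on $\ol B_4$, and equal to the same cone $L|x|-b$ near
$\p B_4$. Then for $\eta\in C_0^\infty(B_4)$,
\[
\Big|\int\eta\,d\mu_k[u]-\int\eta\,d\mu_k[v]\Big|
\le C\|D\eta\|_\infty\|u-v\|_\infty^{1/2}.
\]
\end{lem}

\begin{proof}
Let $f_0=H_k[u]$ and $f_1=H_k[v]$. By the implicit function theorem,
$(1+\tau)f_i$ is the $k$-curvature of an admissible function on $\ol B_4$ for
some $\tau>0$. So $\Lambda_{B_4}(f_i\,dx)<1$ by Lemma \ref{nec}. Also
$f_i<\sigma_k(\p B_4)$ on $\p B_4$. By Proposition \ref{glob} there are
admissible $v_t$, $0\le t\le1$, with $H_k[v_t]=(1-t)f_0+tf_1$ in $B_4$ and
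$v_t=u$ on $\p B_4$. They depend smoothly on $t$, and $v_0=u$, $v_1=v$.

The derivative $\dot v$ in $t$ vanishes on $\p B_4$ and satisfies
$\p_i(a^{ij}\dot v_j)=f_1-f_0$. By \eqref{lin} and Lemma \ref{mass}(ii),
\[
\Big(\int\eta(f_1-f_0)\Big)^2
\le\int a^{ij}\eta_i\eta_j\int a^{ij}\dot v_i\dot v_j
\le C\|D\eta\|_\infty^2\int\dot v\,(f_0-f_1).
\]
After integration in $t$, the last integral becomes $\int(v-u)(f_0-f_1)$. By
Lemma \ref{mass}(ii) this is at most $C\|u-v\|_\infty$.
\end{proof}

\begin{theo}\label{weak}
The map $u\mapsto H_k[u]\,dx$ extends uniquely from admissible functions to a
local map $u\mapsto\mu_k[u]$ on $\SH$ with the following property. If
$u_j\in\SH(\Om)$ are locally uniformly bounded and converge a.e. to
$u\in\SH(\Om)$, then $\mu_k[u_j]\to\mu_k[u]$ weakly.
\end{theo}

\begin{proof}
It suffices to prove the following claim. Let $u_j,v_j$ be uniformly bounded and
admissible on $\ol B_2$, with $u_j-v_j\to0$ in $L^1$. Then
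$\mu_k[u_j]-\mu_k[v_j]\to0$ weakly in $B_1$. Indeed, by Lemmas \ref{mass}(ii) and
\ref{app} we can then define $\mu_k[u]$ locally as the limit along any uniformly
bounded admissible approximation, and continuity follows by a diagonal argument.

Glue $u_j$ and $v_j$ to a fixed steep cone $L(|x|-\frac32)$ by Lemma \ref{glue}.
This does not change them in $B_1$. So we may assume that they are admissible on
$\R^n$ and equal to this cone outside $B_2$. We shall modify them so that they
become uniformly close, while their measures move only a little.

Fix $\rho,\delta\in(0,1)$. Let $\{y_i\}$ be a maximal $\rho/4$-separated subset
of $\ol B_2$. The balls $B_{\rho/4}(y_i)$ cover $\ol B_2$, and the balls
$B_\rho(y_i)$ can be split into $C$ families, each consisting of disjoint balls.
Choose $J$ such that $J\delta$ exceeds the oscillation on $B_3$ of all $u_j$ and
$v_j$. Fix radii $\rho/4=r_0<r_1<\dots<r_J=\rho$. For $1\le l\le J$ let
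$u_j^{il}$ and $v_j^{il}$ be the liftings of $u_j$ and $v_j$ in $B_{r_l}(y_i)$,
all taken with the same constant $\sigma$, which may depend on $j$.

The functions $v_j^{il}$ are locally Lipschitz, uniformly in $j$, and
$(u_j-v_j^{il})_+\le|u_j-v_j|\to0$ in $L^1$. By Lemma \ref{cpt}(i) applied to
$u_j$, for large $j$ we have $u_j\le v_j^{il}+\delta$ on
$\ol B_{r_{l-1}}(y_i)$. Together with the comparison principle this gives
\begin{equation}\label{lad}
u_j\le v_j^{i1}+\delta\ \text{ on }B_{r_0}(y_i),\qquad
u_j^{il}\le v_j^{i,l+1}+\delta\ \text{ on }B_{r_l}(y_i),\ \ 1\le l<J.
\end{equation}
Let $U_j$ be the maximum of $u_j$ and of the functions $u_j^{il}-l\delta$, each
taken on its own ball. Define $V_j$ in the same way. The terms with $l=J$ do not
contribute, and $u_j=v_j$ outside $B_2$. So \eqref{lad} gives
$U_j\le V_j+2\delta$. By symmetry $|U_j-V_j|\le2\delta$.

Now form these maxima with $\mx$, one family of balls after another. We obtain
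admissible functions $\tilde U_j,\tilde V_j$, equal to the cone outside $B_3$,
with $|\tilde U_j-\tilde V_j|\le3\delta$. Each family changes the function only
in compact subsets of disjoint balls of radius $\rho$. By \eqref{null} it
preserves the mass of each of these balls. By Lemma \ref{mass}(ii) it therefore
changes the integral of $\eta\in C_0^\infty(B_1)$ by at most
$C\rho\|D\eta\|_\infty$. Applying Lemma \ref{hol} to $\tilde U_j$ and
$\tilde V_j$, we conclude that
\[
\limsup_{j\to\infty}\Big|\int\eta\,d\mu_k[u_j]-\int\eta\,d\mu_k[v_j]\Big|
\le C(\rho+\sqrt\delta)\|D\eta\|_\infty .
\]
As $\rho$ and $\delta$ are arbitrary, the claim follows.
\end{proof}

\section{The Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $R/2<R'<R$, and let $u_j$ be the approximations of \S6 on $\ol B_{R'}(x)$.
Part (i) follows from Lemma \ref{low}, Theorem \ref{weak} and Fatou's lemma, on
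letting $j\to\infty$ and then $R'\to R$.

For (ii), subtract from $u_j$ constants tending to $0$, so that $u_j\le0$. We
have $\limsup_j\mu_k[u_j](B_r)\le\mu(\ol B_r)$ for $r\le R/2$. After decreasing
$\eps_0$, we may therefore apply \eqref{iter} to $u_j$ for fixed $J$ and large
$j$. Since \eqref{sum} also holds with closed balls, we obtain in the limit
\[
\max_{\ol B_{2r_J}(x)}u\ge-C\big(a+\WW_\mu(x,R)\big).
\]
Let $J\to\infty$ and use the upper semicontinuity of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Let $E\in\KK(\Om)$, and let $E^\delta$ be its closed $\delta$-neighbourhood.
Approximate $u$ on a $k$-convex inner parallel domain of $\Om$ which contains
$E^\delta$. Theorem \ref{weak} and Lemma \ref{nec} give
$\mu_k[u](E)\le P(E^\delta)$. Let $\delta\to0$.

(ii) Let $f_j=\mu*\eta_j+1/j$, where $\eta_j$ are standard mollifiers. Choose
$d_0$ as in \S5, with $2d_0<\dist(\supp\mu,\p\Om)$. If
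$E\in\KK(\{d>d_0/2\})$, then its translates by less than $d_0/2$ lie in
$\KK(\Om)$. Also $|E|\le C(\Om)P(E)$ by Theorem \ref{T2}. Hence, for large $j$,
\[
\int_Ef_j\le\big(\Lambda_\Om(\mu)+C(\Om)/j\big)P(E).
\]
Thus $f_j$ satisfies \eqref{hyp} with a constant less than $1$ which does not
depend on $j$. Take smooth $\varphi_j\to\varphi$ uniformly. Proposition
\ref{glob} gives uniformly bounded admissible $u_j$ with $H_k[u_j]=f_j$ in $\Om$
and $u_j=\varphi_j$ on $\p\Om$. By Lemma \ref{cpt} and Theorem \ref{weak}, a
subsequence converges a.e. to a bounded $u\in\SH(\Om)$ with $\mu_k[u]=\mu$.
Moreover $u\ge\limsup u_j$ everywhere.

Given $\delta>0$, choose $\psi\in C^\infty(\ol\Om)$ with $|\psi-\varphi|<\delta$
on $\p\Om$. As $L\to\infty$, the principal curvatures of the graph of $\psi-Ld$
converge uniformly on $\{d\le d_0\}$ to those of the level sets of $d$, together
with a zero. Those of $\psi+Ld$ converge to the opposite values. So for large
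$L$ and $j$ the function $\psi-Ld$ is a subsolution of $H_k=f_j$ in this strip,
and $H_1[\psi+Ld]<0$ there. Since the $u_j$ are uniformly bounded, we get
$|u_j-\psi|\le\delta+Ld$ in the strip, with $L$ independent of $j$. Hence $u$
attains the boundary values.

(iii) We have $u\le\max\varphi$, so the upper bound in \eqref{WE} follows from
Theorem \ref{T3}(i). For the lower bound, fix $x\in\Om$. Let $D=\diam\Om$ and
$R=KD$, with $K\ge2$ to be chosen. As in (ii), for large $j$ we have
$\Lambda_{B_R(x)}(f_j\,dx)\le\theta':=(1+\theta)/2$. By Proposition \ref{glob}
there is an admissible $v_j$ with $H_k[v_j]=f_j$ in $B_R(x)$ and $v_j=0$ on
$\p B_R(x)$. By comparison, $u_j\ge v_j+\min\varphi_j$ in $\Om$.

The assumption $\Lambda(\mu)\le1$ gives $\mu(B_r)\le Cr^{n-k}$ for all balls. So
$b=(D^{k-n}\mu(\Om))^{1/k}\le C$ and $\WW_\mu(x,D)\le CD$. Let
$a_j=\min_{\ol B_{R/4}(x)}|v_j|$. For large $K$, Lemma \ref{mass}(iii) and
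dominated convergence yield
\[
\limsup_{j\to\infty}\big(a_j+\WW_{f_jdx}(x,R)\big)
\le\WW_\mu(x,D)+CDb\Big(K^{2-n/k}+\int_1^Kt^{1-n/k}\,dt\Big).
\]
Since $n>k$, we can fix $K=K(n,k,\theta)$ so large that the right hand side is
less than $c_{\theta'}R$. Since $Db\le C\WW_\mu(x,2D)$, the right hand side is
also at most $C_\theta\WW_\mu(x,2D)$. Proposition \ref{wol} now gives
\[
u(x)\ge\min\varphi+\limsup_{j\to\infty}v_j(x)
\ge\min\varphi-C_\theta\WW_\mu(x,2D).
\]

Finally let $\Om$ be convex, and suppose that $\Lambda_\Om(\mu)<1$. Let $u$ be
the solution from (ii), and let $S\subset\Om$ be a compact convex neighbourhood
of $\supp\mu$. For small $\delta$ and large $L$, the maximum of $u$ and the
convex function $L(\dist(\cdot,S)-\delta)$ extends to an element of $\SH(\R^n)$
which equals $u$ on $S$. Applying (i) on large balls gives $\Lambda(\mu)\le1$.
By homogeneity in $\mu$, it follows that $\Lambda(\mu)\le\Lambda_\Om(\mu)$. The
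opposite inequality is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
(i) If $u\in\SH(\R^n)$, $u\le0$ and $\mu_k[u]=\mu$, then
$c\WW_\mu(\cdot,\infty)\le-u$ by Theorem \ref{T3}(i). This proves necessity.
Conversely, suppose that $\WW_\mu(0,\infty)<\infty$. As
$\mu(B_r)\le Cr^{n-k}$, the function $\WW_\mu(\cdot,\infty)$ is locally bounded.
Apply Theorem \ref{T1} on $B_{2j}$, with zero boundary values, to the
restriction of $\mu$ to $B_j$. The solutions satisfy
$-C\WW_\mu(\cdot,\infty)\le u_j\le0$. By Lemma \ref{cpt} and Theorem \ref{weak},
a subsequence converges to the required function.

(ii) By Lemma \ref{mass}(ii) and Theorem \ref{weak},
$\mu_k[u](B_r)\le Cr^{n-k}$ for all balls in the domain of $u$. So $\mu_k[u]$
vanishes on $\mathcal H^{n-k}$-null sets. If $\mathcal H^{n-k}(K)>0$, then $K$
carries a nonzero $(n-k)$-dimensional Frostman measure. By Theorem \ref{T2} a
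small multiple of it has $\Lambda<1$, and Theorem \ref{T1} applies on any ball
containing $K$.
\end{proof}

\end{document}
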